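\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Efficiency and speed limits for loading bosons into the $p$ band of an optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how well atoms can be moved from the $s$ band to the $p$ band of a monochromatic optical lattice when only the lattice position is controlled. All bands are kept, and the error is measured for the worst initial state in the $s$ band. For every depth outside a countable set, a weak constant acceleration combined with a chirped modulation gives an error that falls faster than any prescribed power of the loading time $T$. The bound tolerates a factor of two in the modulation amplitude and errors of order $T^{-1/2}$ in the depth and the acceleration. No pulse of finite duration gives zero error. In a deep lattice of $V$ recoil energies, the shortest loading time at fixed accuracy is of order $\ln V/\sqrt V$ recoil times. This time is also attained by any fixed number of bosons with a contact repulsion of any fixed strength. All results are proved analytically.
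\end{abstract}

\maketitle

\section{Introduction}

Ultracold atoms in optical lattices are most often studied in the lowest, or $s$, band. The first excited, or $p$, band adds an orbital degree of freedom, and with it phases that have no $s$-band counterpart~\cite{review}. Bosons do not populate this band by themselves. Experiments therefore begin with a transfer, and every atom that ends in the wrong band is a defect in the state under study.

Transfers have been made with Raman pulses~\cite{raman}, moving lattices~\cite{moving} and superlattices~\cite{super}. Larson and Martikainen~\cite{LM} proposed to accelerate a monochromatic lattice so that the $s$ level of one site is resonant with the $p$ level of the next. In a three-band tight-binding model at a depth of 20 recoil energies they found efficiencies of 95.5--96.5\%. In their model a relative change of $10^{-4}$ in the tilt can cost several percent.

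Later methods are faster and rely mostly on numerical optimization. Pulse sequences load a condensate with a measured fidelity of about 95\%~\cite{shortcut}. Optimal control of the lattice phase has given 99\% numerically at a single quasimomentum~\cite{dupont}, and robust versions exist~\cite{flament}. A whole Brillouin zone is harder. Chirped and optimized pulses were tested for this purpose in Ref.~\cite{hallaji}, and a recent experiment with fermions reached a $p$-band fraction of 45\%~\cite{fermi}.

Rigorous results on chirped inversion with one control concern systems with finitely many levels~\cite{robin,liang}. They give error bounds with a fixed power of the duration. The multilevel theorem of Ref.~\cite{liang} also requires that no other transition frequency enters the range of the target transition. A lattice has infinitely many bands, and at small depth the $s$--$p$ and $p$--$d$ frequency ranges overlap.

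In the present work we prove three results for the full Schr\"odinger equation. First, the whole $s$ band can be loaded into the $p$ band with an error below $C_kT^{-k}$ for any $k$, at all but countably many depths. A weak constant force turns each band into a discrete ladder, so that multiphoton resonances can be avoided up to any order. Second, the error can never be zero. Third, we determine the shortest loading time in a deep lattice up to a constant factor, and show that it is also attained with interactions.

Several ingredients are known. Driven transitions between Wannier-Stark ladders were observed in Ref.~\cite{wilkinson}, and all-order adiabatic ladders are reviewed in Ref.~\cite{nenciu}. Our impossibility proof uses Kohn's complex band structure~\cite{kohn}; a failure of exact control for spin ensembles was shown in Ref.~\cite{bcr}. The idea of expanding a wave packet to amplify a weak coupling appears in Refs.~\cite{arenz,groch}. In particular, Grochowski and Romero-Isart~\cite{groch} found by optimal control that the first excited state of a single well can be prepared much faster than its anharmonicity suggests. On the question of speed, our contribution is a proof of matching upper and lower bounds for the whole band, and the inclusion of interactions.

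\section{Model system}

\subsection{Accelerated lattices}

We measure lengths in units of the inverse laser wave number, energies in units of the recoil energy $E_r$, and times in units of $\hbar/E_r$. An atom in a lattice of depth $V>0$ and position $X(t)$ has the Hamiltonian
\begin{equation}\label{H}
H(t)=p^2+V\sin^2[x-X(t)].
\end{equation}
A \emph{pulse} is a bounded, piecewise continuous function $X(t)$ on $[0,T]$. The lattice is at rest before and after the pulse, and starts at $X=0$. Let $\mathcal U$ be the propagator, followed by the translation that returns the lattice to $X=0$. Let $P_n$ project on band $n$, with $n=0$ for $s$ and $n=1$ for $p$. The \emph{loading error} is
\begin{equation}
\delta=\|(1-P_1)\,\mathcal U P_0\|^2 .
\end{equation}
Thus $1-\delta$ is the efficiency for the worst initial state in the $s$ band. This covers condensates, localized states and thermal mixtures alike. Interactions are added in Sec.~\ref{int}.

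For smooth $X$ we pass to the frame of the lattice and put $A=-\dot X/2$, so that the inertial force is $\dot A$. Up to a scalar, a state of quasimomentum $q$ then evolves with $h(q+A(t))$, where
\begin{equation}
h(\kappa)=(p+\kappa)^2+V\sin^2x,\qquad B(\kappa)=\partial_\kappa h=2(p+\kappa)
\end{equation}
act on $\pi$-periodic functions. We write $E_n(\kappa)$ and $u_n(\kappa)$ for the eigenvalues and eigenvectors of $h$. A vector function is \emph{Bloch periodic} if $v(\kappa+2)=e^{-2ix}v(\kappa)$.

We use three standard facts about Mathieu's equation~\cite{hill,dlmf}.
\begin{enumerate}
\item[(i)] All gaps are open. Hence each $E_n$ is simple and analytic in $\kappa$ and $V$, and $u_n$ can be chosen smooth and Bloch periodic.
\item[(ii)] At $\kappa=0$, up to constant phases, $u_0$ is positive and $u_1$ has the sign of $\sin2x$.
\item[(iii)] As $V\to\infty$, $E_n=(2n+1)\sqrt V-(2n^2+2n+1)/4+o(1)$ uniformly in $\kappa$.
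\end{enumerate}

Let a bar denote the average over $\kappa\in[-1,1]$, and define
\begin{equation}
D_{nj}=\bar E_n-\bar E_0-j(\bar E_1-\bar E_0),\qquad n\ge0,\quad j\in\mathbb Z .
\end{equation}
We call $V$ \emph{nonresonant} if $D_{nj}\ne0$ for all pairs $(n,j)$ other than $(0,0)$ and $(1,1)$. By (i), $D_{nj}$ is analytic in $V$. By (iii), it equals $2(n-j)\sqrt V+j-n(n+1)/2+o(1)$, so it vanishes identically only for those two pairs. All but countably many depths are therefore nonresonant.

\subsection{Multi-band Wannier-Stark ladders}

Let $F>0$ be small and let $N$ be a fixed integer. Consider $A=\alpha(\sigma)$ with $\sigma=Ft$, where the derivatives of $\alpha$ of each positive order are bounded independently of $F$.

\begin{lemma}\label{dress}
For each $n$ there are a unit vector $U_n=u_n+O(F)$ and a real number $e_n=E_n+O(F)$ such that
\begin{equation}\label{sa}
(h-iF\partial_\sigma-e_n)U_n=O(F^{N+1}).
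\end{equation}
They are smooth functions of $F$, $V$, $\kappa=q+\alpha$ and finitely many derivatives of $\alpha$ at $\sigma$. Where $\alpha$ is constant, $U_n=u_n$.
\end{lemma}

\begin{proof}
Insert the sums $\sum_{r=0}^NF^ru^{(r)}$ and $\sum_{r=0}^NF^re^{(r)}$, with $u^{(0)}=u_n$ and $e^{(0)}=E_n$. Order $r\geq1$ reads
\[
(h-E_n)u^{(r)}=i\partial_\sigma u^{(r-1)}+\sum_{m=1}^re^{(m)}u^{(r-m)} .
\]
Choose $e^{(r)}$ to make the right side orthogonal to $u_n$, and solve for $u^{(r)}\perp u_n$. Normalizing the sum gives $U_n$ and changes only the scalar in Eq.~(\ref{sa}). Up to $O(F^{N+1})$ that scalar equals $e_n:=\langle U_n,(h-iF\partial_\sigma)U_n\rangle$, which is real because $\|U_n\|=1$.
\end{proof}

By Duhamel's formula, an atom that starts in $U_n$ stays there, up to a phase, with an error $O(F^{N+1}t)$.

Now let the force be constant, $\alpha'=1$. Then $U_n$ and $e_n$ are functions of $\kappa$. The Stark Hamiltonian $K=h(\kappa)-iF\partial_\kappa$ is symmetric on smooth Bloch periodic functions, with the inner product $(f|g)=\overline{\langle f,g\rangle}$. The Wannier-Stark states and energies are
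\begin{equation}\label{ws}
\phi_{nl}(\kappa)=\exp\Big[\frac iF\int_0^\kappa(\lambda_{nl}-e_n)\,d\kappa'\Big]U_n(\kappa),\qquad
\lambda_{nl}=\bar e_n+\pi Fl,\quad l\in\mathbb Z .
\end{equation}
They are Bloch periodic and satisfy $(K-\lambda_{nl})\phi_{nl}=O(F^{N+1})$. Here and below, error terms of vector functions are bounded in $\sup_\kappa\|\cdot\|$. The constants $c$ and $C$ are positive and independent of $F$.

Put $\nu_l=\lambda_{1l}-\lambda_{00}$ and $\mu_l=(\phi_{1l}|B\phi_{00})$.

\begin{lemma}\label{coup}
For small $F$ there is an $l$ with $c\le\nu_l\le C$ and $|\mu_l|\ge c\sqrt F$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{mu}
\mu_l=\frac12\int_{-1}^1\exp\Big[\frac iF\int_0^\kappa(e_1-e_0-\nu_l)\,d\kappa'\Big]\langle U_1,BU_0\rangle\,d\kappa .
\end{equation}
These are Fourier coefficients, so $\sum_l|\mu_l|^2=\overline{|\langle u_1,Bu_0\rangle|^2}+O(F)$. The leading term is positive. Indeed, at $\kappa=0$ we have $(E_1-E_0)\langle u_1,pu_0\rangle=iV\langle u_1,\sin(2x)u_0\rangle$, which is nonzero by (ii).

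Let $d_l$ be the distance from $\nu_l$ to the range of $E_1-E_0$. If $d_l\ge\frac12\min(E_1-E_0)$, one integration by parts gives $|\mu_l|\le CF/d_l$. Such terms contribute $O(F)$ to the sum. The remaining $O(1/F)$ terms carry the rest, so one of them is at least $cF$.
\end{proof}

We fix this $l$, write $\nu=\nu_l$, and choose the phase of $\phi_{1l}$ so that $\mu=\mu_l>0$.

\section{Loading in a lattice of fixed depth}

Take a smooth envelope $b(\tau)\geq 0$ that is positive on $[\frac14,\frac34]$ and supported inside $(0,1)$. The pulse is
\begin{equation}\label{pulse}
A(t)=\alpha(Ft)+2\varepsilon b(\tau)\cos\vartheta(t),\qquad
\tau=\varepsilon^2(t-t_0),\qquad
\dot\vartheta=\nu+\varepsilon(4\tau-2).
\end{equation}
The ramp $\alpha$ starts at zero. Its slope rises smoothly to $1$ before $t_0=O(1/F)$ and stays there while $0\le\tau\le1$. The slope is then reversed, and $\alpha$ returns smoothly to the constant value zero. The duration is $2\varepsilon^{-2}+O(1/F)$. The force $F$ will be a small positive power of $\varepsilon$.

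\begin{theorem}\label{main}
Let $V$ be nonresonant and let $k$ be a positive integer. For every sufficiently large $T$ there is a pulse of the form (\ref{pulse}), of duration at most $T$, with
\begin{equation}
\delta\le C\,T^{-k}.
\end{equation}
The bound persists if the depth and the scale of the ramp $\alpha$ have constant relative errors of at most $c\,T^{-1/2}$, and if $b$ is multiplied by any factor in $[\frac12,2]$. The constants depend only on $V$ and $k$.
\end{theorem}

The proof occupies the next two subsections.

\subsection{Off-resonant response}

After absorbing $j$ quanta of the modulation, an atom is governed by
\[
L_j=K-\lambda_{00}-j\nu .
\]
We set $\phi^{(0)}=\phi_{00}$, $\phi^{(1)}=\phi_{1l}$, and $\phi^{(j)}=0$ for all other $j$. Given $M$ and $J$, we want all unwanted rungs to be detuned:
\begin{equation}\label{nr}
|\lambda_{nl'}-\lambda_{00}-j\nu|\ge cF
\end{equation}
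for all $l'$, $n\le M$ and $|j|\le J$, except for the two rungs $\phi^{(0)}$ at $j=0$ and $\phi^{(1)}$ at $j=1$.

For $(n,j)=(0,0)$ and $(1,1)$ this is automatic, since the rung spacing is $\pi F$. For the other pairs, Lemma~\ref{dress} gives
\[
(\lambda_{nl'}-\lambda_{00}-j\nu)/F=D_{nj}/F+\zeta_{nj}+O(F)\pmod\pi ,
\]
with constants $\zeta_{nj}$. Since $D_{nj}\neq0$, the values of $1/F$ in a unit interval for which $D_{nj}/F+\zeta_{nj}$ lies within $2c$ of $\pi\mathbb Z$ have measure $O(c)$. There are finitely many pairs. Hence, for $c$ small enough, \emph{every unit interval of large values of $1/F$ contains a value for which Eq.~(\ref{nr}) holds}.

The operator $L_j$ has no true inverse, because the high bands form a continuum. We show that it can nevertheless be inverted to high accuracy on all the functions that the modulation generates.

Call a scalar, matrix or vector function of $\kappa$ \emph{regular} if it is periodic (Bloch periodic for vectors) and smooth, with each derivative in $\kappa$ and $x$ bounded on $[-1,1]$ uniformly in $F$. The functions $U_n$, $e_n$ and $F^{-N-1}(K-e_n)U_n$ are regular. Call $g$ \emph{admissible of order $a$} if
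\begin{equation}
g=\mathbf v\cdot\mathbf c,\qquad -iF\partial_\kappa\mathbf c=\Lambda\mathbf c,\qquad \sup_\kappa|\mathbf c|\le CF^{-a}.
\end{equation}
Here $\mathbf v$ is a row of regular vectors, of length independent of $F$, $\mathbf c$ is a column of periodic scalar functions, and $\Lambda$ is a regular matrix. All rapid oscillations are thus confined to $\mathbf c$. The states $\phi^{(0)}$ and $\phi^{(1)}$ are admissible of order zero. Admissibility is preserved by sums and by $B$.

\begin{lemma}\label{inv}
Let $g$ be admissible of order $a$ and fix $j$. There is an $M$, depending only on $j$ and on the bounds for $\Lambda$ and $\nu$, with the following property. If Eq.~(\ref{nr}) holds for this $j$ and all $n\le M$, then there is an admissible $\chi$ of order $a+1$ with $(\phi^{(j)}|\chi)=0$ and
\begin{equation}
L_j\chi=g-(\phi^{(j)}|g)\,\phi^{(j)}+O(F^{N-a}).
\end{equation}
The bounds on the row and the matrix that represent $\chi$ do not depend on the constant in Eq.~(\ref{nr}).
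\end{lemma}

\begin{proof}
Put $\lambda=\lambda_{00}+j\nu$. Choose $M\ge1$ with $E_{M+1}-\lambda\ge2\|\Lambda\|+1$ for all $\kappa$, and let $Q(\kappa)$ project on the bands $n>M$. For any row $\mathbf w$,
\[
L_j(\mathbf w\cdot\mathbf c)=\big[(h-\lambda)\mathbf w+\mathbf w\Lambda-iF\partial_\kappa\mathbf w\big]\cdot\mathbf c .
\]
On rows with entries in the range of $Q$, the map $\mathbf w\mapsto(h-\lambda)\mathbf w+\mathbf w\Lambda$ is invertible by a Neumann series. Its inverse preserves regularity.

Since $U_n=u_n+O(F)$, we can split $\mathbf v=\sum_{n\le M}U_n\mathbf b_n+\mathbf v^\perp$, with regular scalar rows $\mathbf b_n$ and with $\mathbf v^\perp$ in the range of $Q$. Solve $(h-\lambda)\mathbf w+\mathbf w\Lambda=\mathbf v^\perp$. The leftover term $iF\partial_\kappa\mathbf w$ is $F$ times a regular row, so we split it and solve again. After $N+1$ steps we have new regular rows $\mathbf w$ and $\mathbf b_n$ with
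\[
g=L_j(\mathbf w\cdot\mathbf c)+\sum_{n\le M}(\mathbf b_n\cdot\mathbf c)\,U_n+O(F^{N+1-a}).
\]

It remains to solve the periodic scalar equations
\[
(e_n-\lambda-iF\partial_\kappa)f_n=\mathbf b_n\cdot\mathbf c .
\]
The phase factors in Eq.~(\ref{ws}) form an orthonormal eigenbasis of this operator, with eigenvalues $\lambda_{nl'}-\lambda$. If $(n,j)=(0,0)$ or $(1,1)$, we first remove from the right side its component along the resonant phase factor, with coefficient $z=O(F^{-a})$. The phase factors have modulus one. The Cauchy--Schwarz inequality and Eq.~(\ref{nr}) therefore give
\[
\sup|f_n|\le CF^{-a}\Big(\sum_{l'}|\lambda_{nl'}-\lambda|^{-2}\Big)^{1/2}\le CF^{-a-1},
\]
where the sum omits the resonant rung.

Append to $\mathbf c$ the functions $f_n$ and $z$ times the resonant phase factor. The enlarged column again solves a linear system with a regular matrix, whose new entries come from $\lambda-e_n$, $\mathbf b_n$ and constants. Hence $\chi=\mathbf w\cdot\mathbf c+\sum_nf_nU_n$ is admissible, and
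\[
L_j\chi=g-z\phi^{(j)}+O(F^{N-a}).
\]
For $j=0,1$, pairing with $\phi^{(j)}$ and using the symmetry of $L_j$ gives $z=(\phi^{(j)}|g)+O(F^{N-a})$. Finally we subtract from $\chi$ its component along $\phi^{(j)}$, which changes $L_j\chi$ by $O(F^{N-a})$.
\end{proof}

\subsection{Full dynamics}

During the modulation put $\kappa=q+\alpha(Ft)$. Up to a scalar, the Hamiltonian is $h(\kappa)+2\varepsilon b\cos\vartheta\,B(\kappa)$. We look for a solution
\begin{equation}\label{ans}
\psi=\gamma(t)\,e^{-i\lambda_{00}t}\sum_je^{-ij\vartheta}\chi_j(\tau,\kappa),\qquad i\dot\gamma=\theta(\tau)\gamma .
\end{equation}
With $\dot\vartheta=\nu+\varepsilon d(\tau)$, the Schr\"odinger equation holds if
\begin{equation}\label{floq}
(L+\varepsilon W-i\varepsilon^2\partial_\tau-\theta)\chi=0,
\end{equation}
where
\[
(L\chi)_j=L_j\chi_j,\qquad (W\chi)_j=-jd\,\chi_j+bB(\chi_{j-1}+\chi_{j+1}).
\]
For later use we allow $d=4\tau-2+d_0$ with a constant $|d_0|\le1$.

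\emph{The resonant pair.} Let $\Phi_0$ be $\phi^{(0)}$ placed in harmonic $0$, and let $\Phi_1$ be $\phi^{(1)}$ placed in harmonic $1$. Let $\Pi$ be the orthogonal projector on their span. In this basis,
\begin{equation}
\Pi W\Pi=\begin{pmatrix}0&b\mu\\ b\mu&-d\end{pmatrix}.
\end{equation}
The detuning $d$ vanishes only where $b>0$. By Lemma~\ref{coup}, the gap $G=(d^2+4b^2\mu^2)^{1/2}$ is therefore at least $c\sqrt F$. Let $\xi(\tau)$ and $\xi^\perp(\tau)$ be smooth real unit eigenvectors for the lower and upper eigenvalue, and call the lower eigenvalue $\theta_1$. Their $m$th derivatives are $O(F^{-m/2})$. Up to signs, $\xi=\Phi_0$ near $\tau=0$ and $\xi=\Phi_1$ near $\tau=1$.

\emph{Higher orders.} Fix $R=k+2$ and expand
\[
\chi=\sum_{r=0}^R\varepsilon^r\chi^{(r)},\qquad\theta=\sum_{r=1}^R\varepsilon^r\theta_r,\qquad\chi^{(0)}=\xi,\qquad \chi^{(-1)}=0 .
\]
Order $r$ of Eq.~(\ref{floq}) is
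\begin{equation}
L\chi^{(r)}=y_r,\qquad y_r=-W\chi^{(r-1)}+i\partial_\tau\chi^{(r-2)}+\sum_{m=1}^r\theta_m\chi^{(r-m)} .
\end{equation}
We have $\Pi y_1=0$ by the choice of $\xi$.

Suppose that $\Pi y_r=0$, and that $y_r$ is a finite linear combination of $\tau$-independent admissible functions, with coefficients smooth in $\tau$. Applying Lemma~\ref{inv} to each of these functions gives an approximate solution $\chi^{(r)}_\perp$ of the same kind, with $\Pi\chi_\perp^{(r)}=0$. Put $\chi^{(r)}=\chi_\perp^{(r)}+z_r\xi^\perp$. Then
\[
\Pi y_{r+1}=\theta_{r+1}\xi-Gz_r\xi^\perp+\text{terms already known}.
\]
The condition $\Pi y_{r+1}=0$ fixes $\theta_{r+1}$ and $z_r$, and the induction continues. Near $\tau=0$ and $\tau=1$ all coefficients of $y_1$ vanish. The recursion is local in $\tau$, so all $\chi^{(r)}$ with $r\ge1$ vanish there as well.

Each step costs a fixed power of $1/F$. There is thus an integer $a\ge1$, depending on $R$ but not on $N$, such that $\chi=\xi+O(\varepsilon F^{-a})$ and Eq.~(\ref{floq}) holds up to
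\[
O(\varepsilon^{R+1}F^{-a})+O(F^{N-a}).
\]

We now choose the parameters in order. First take $N=a(2R+1)$. The construction uses Lemma~\ref{inv} finitely many times. By the last sentence of that lemma, the largest $M$ and $|j|$ that occur are fixed before $F$ is chosen. Then pick $1/F\in[\varepsilon^{-1/(2a)},\varepsilon^{-1/(2a)}+1]$ so that Eq.~(\ref{nr}) holds. The residual is now $O(\varepsilon^R)$, and $\chi=\xi+O(\varepsilon^{1/2})$.

\emph{Comparison with the exact solution.} Take $|\gamma|=1$ at $\tau=0$. Let $\rho(t)$ be the distance between Eq.~(\ref{ans}) and the exact solution with the same initial value. Since $\langle U_0,U_1\rangle=O(F)$, the sum in Eq.~(\ref{ans}) has norm $1+o(1)$ at every $\kappa$. The exact solution has norm one, so $|\gamma|\le2(1+\rho)$ even if $\theta$ is complex. Duhamel's formula gives
\[
\rho(t)\le C\varepsilon^R\int_{t_0}^t(1+\rho)\,dt' ,
\]
and Gr\"onwall's inequality gives $\rho=O(\varepsilon^{R-2})$ over the time $\varepsilon^{-2}$.

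For every $q$, the approximate solution is proportional to $U_0$ at $\tau=0$ and to $U_1$ at $\tau=1$. By Lemma~\ref{dress}, the first ramp takes $u_0(q)$ to $U_0$ and the last takes $U_1$ to $u_1(q)$. The error of the ramps is $O(F^{N+1}\varepsilon^{-2})=O(\varepsilon^{R-2})$. All estimates are uniform in $q$, so $\delta=O(\varepsilon^{2k})$. The duration is at most $3\varepsilon^{-2}$, and we take $\varepsilon=(3/T)^{1/2}$.

\emph{Calibration errors.} Suppose that $V$ and the force have relative errors at most $c\varepsilon$. We repeat the construction with the true values and the same $l$. Since $Fl$ is bounded, $\nu_l$ moves by at most $\varepsilon$ when $c$ is small, and this shift is absorbed in $d_0$. The ratios $\bar e_n/F$ move by $O(\varepsilon/F)=o(1)$, so Eq.~(\ref{nr}) survives. By Eq.~(\ref{mu}), $\mu_l$ moves by $O(\varepsilon/F)=o(\sqrt F)$, so Lemma~\ref{coup} survives. Rescaling $b$ by a factor in $[\frac12,2]$ changes only constants. This proves Theorem~\ref{main}. \hfill$\square$

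A resonant depth can be treated with an arbitrarily small change of intensity. Lemma~\ref{dress} holds with the same proof when $V$ depends on $\sigma$. One ramps to a nearby nonresonant depth, loads, and ramps back, with the same error bound.

\subsection{Perfect loading is impossible}

\begin{theorem}\label{nogo}
For any $V>0$ and any pulse of finite duration, the transfer probability from the $s$ band to the $p$ band equals one for at most finitely many quasimomenta. In particular $\delta>0$. The same holds if the depth is also varied during the pulse in any bounded way.
\end{theorem}

\begin{proof}
We continue the dynamics to complex $q$, working in the laboratory frame with the plane waves $e^{2imx}$. In the interaction picture of the kinetic energy, the potential couples $m$ to $m\pm1$ with factors $e^{\pm it(8m+4+4q)}$. Their moduli are at most $e^{4T|\mathrm{Im}\,q|}$. The Dyson series therefore converges, and is entire in $q$, in each space with norm $(\sum_me^{2\beta|m|}|\psi_m|^2)^{1/2}$. The free propagator lowers $\beta$ by at most $4T|\mathrm{Im}\,q|$. Consequently $\mathcal U(q)$ maps analytic families of entire periodic functions of $x$ to families of the same kind.

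Let $f_c$ and $f_s$ be the even and odd fundamental solutions of the static lattice at energy $E$, and put $\Delta(E)=f_c(\pi,E)$. The bands obey $\cos\pi q=\Delta(E)$. The following properties are standard~\cite{hill}, given that the gaps are open:
\begin{itemize}
\item $\Delta'\ne0$ on the closed bands;
\item $\Delta'<0$ for $E\le E_0(0)$, and $\Delta\to\infty$ as $E\to-\infty$;
\item $\Delta>1$ inside the gap $I=(E_1(0),E_2(0))$, and $\Delta=1$ at its ends.
\end{itemize}
Hence $E_0(q)$ is analytic near the real axis and near the whole imaginary axis. So is the unnormalized $s$-band state
\[
v(q)=e^{-iqx}\big[f_s(\pi,E)f_c(x,E)+i\sin(\pi q)f_s(x,E)\big]_{E=E_0(q)} .
\]
It is entire in $x$. It is nonzero at $q=0$, because $E_0(0)$ lies below the Dirichlet spectrum. Put $\Psi(q)=\mathcal U(q)v(q)$.

Suppose that the transfer is perfect for infinitely many $q\in[-1,1]$. Then the analytic function $[h(q)-E_1(q)]\Psi(q)$ vanishes identically near the real axis. For $E\in I$ define $y(E)>0$ by $\cosh\pi y=\Delta(E)$. This function is analytic in $I$ and tends to zero at both ends. Near the lower end we have $E_1(iy(E))=E$, so
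\[
[h(iy(E))-E]\,\Psi(iy(E))=0 .
\]
The left side is analytic in $E$, so the identity holds throughout $I$. At the two ends it gives $h(0)\Psi(0)=E_1(0)\Psi(0)$ and $h(0)\Psi(0)=E_2(0)\Psi(0)$. This is a contradiction, since $\Psi(0)\ne0$ and $E_1(0)\ne E_2(0)$.
\end{proof}

\section{Loading in a deep lattice}

By (iii), the $s$--$p$ and $p$--$d$ frequencies of a deep lattice differ by one recoil energy, whatever the depth. Resolving them with a weak drive takes a time of at least order one. The true limit is much shorter.

\begin{theorem}\label{fast}
Fix $0<\eta<\frac12$, and let $T_{\min}$ be the infimum of the durations of pulses with $\delta\le\eta$. There is a constant $C_\eta$ such that, for all sufficiently large $V$,
\begin{equation}
\frac1{25}\,\frac{\ln V}{\sqrt V}\le T_{\min}\le C_\eta\,\frac{\ln V}{\sqrt V}.
\end{equation}
Moreover, let $N_0$ bosons interact through $g\sum_{i<j}\delta(x_i-x_j)$, with $N_0$ and $g\ge0$ arbitrary but fixed. For $V$ large enough, depending on $N_0$ and $g$, the pulses that give the upper bound take every $s$-band state to a state whose mean $p$-band fraction is at least $1-\eta$.
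\end{theorem}

\subsection{Single-well problem and the upper bound}

In this section $y=V^{1/4}x$, $\tau=2\sqrt V\,t$, and $p$ is conjugate to $y$. We write $a=(y+ip)/\sqrt2$ and $\hat n=a^\dagger a$, and let $g_n$ be the oscillator eigenstates. Overall phases are ignored.

For a function $f$, define $J_f$ on square-summable sequences by $J_fc=\sum_lc_lf(x-l\pi)$. Young's inequality, applied cell by cell, gives
\begin{equation}\label{young}
\|J_f\|\le C\,\|(1+V^{-1/4}|y|)f\| .
\end{equation}
The dynamics commutes with lattice translations. It is therefore enough to follow one well and to measure residuals in the norm on the right.

For a fixed Schwartz function $f(y)$, the overlaps between different wells vanish as $V\to\infty$, so $J_f^\dagger J_f\to\|f\|^2$. For the lattice at rest, Eq.~(\ref{young}) gives $\|(H-(2n+1)\sqrt V)J_{g_n}\|=O(1)$. By (iii), all other bands lie at a distance of order $\sqrt V$. Since $P_n$ has rank one at each quasimomentum, it follows that
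\begin{equation}\label{PJ}
\|P_n-J_{g_n}J_{g_n}^\dagger\|\to0 .
\end{equation}

\begin{lemma}\label{gates}
Let $\mathcal G$ be a rotation $e^{-i\theta\hat n}$, a displacement, or $e^{i\beta y_\theta^4}$ with $\beta>0$ and $y_\theta=y\cos\theta+p\sin\theta$. There are pulses of duration $O(\ln V)$ in $\tau$ such that $\|\mathcal UJ_f-J_{\mathcal Gf}\|\to0$ for every Schwartz function $f$.
\end{lemma}

\begin{proof}
With the lattice at $X=0$ (upper sign) or $X=\pi/2$ (lower sign), the generator of $\tau$ is, up to a constant,
\begin{equation}\label{Hpm}
\frac{p^2}2\pm\Big(\frac{y^2}2-\frac{y^4}{6\sqrt V}\Big)+O\Big(\frac{y^6}V\Big).
\end{equation}
The remainder bound holds for all $y$. Waiting at $X=0$ gives the rotations, with residual $O(V^{-1/2})$. Waiting half a period at $X=V^{-1/4}y_0$ and half a period at $X=0$ gives a displacement by $-2y_0$. Conjugation by rotations gives all other directions.

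For the quartic gate, use the lower sign for a time $r$, the upper sign for a time $\pi/2$, and the lower sign for a time $r$ again. Let $S(\tau)$ be the propagator of the quadratic part, and put $u=(y+p)/\sqrt2$ and $v=(y-p)/\sqrt2$. Then $Y=S^\dagger yS=A_uu+A_vv$. With $\tau'$ the time since the start of each stage, the coefficients $(A_u,A_v)$ in the three stages are
\[
\frac{(e^{\tau'},\,e^{-\tau'})}{\sqrt2},\qquad
\Big(e^r\cos(\tau'-\tfrac\pi4),\,e^{-r}\cos(\tau'+\tfrac\pi4)\Big),\qquad
\frac{(e^{r-\tau'},\,-e^{\tau'-r})}{\sqrt2}.
\]
Thus $|A_u|\le e^r$ and $|A_v|\le1$, and the final $S$ is a rotation by $\pi/2$.

We take the approximate solution
\begin{equation}\label{ftau}
f(\tau)=S(\tau)\,e^{i\beta(\tau)u^4}f,\qquad\beta(\tau)=\frac1{6\sqrt V}\int_0^\tau\pm A_u^4\,d\tau' .
\end{equation}
The three stages give the final value
\[
\frac{e^{4r}}{6\sqrt V}\Big(\frac{3\pi}{16}+\frac12-\frac{1-e^{-4r}}8\Big)=\frac{\pi+2}{32}\,\frac{e^{4r}}{\sqrt V}+\frac1{48\sqrt V}.
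\]
Choose $r$ so that this equals $\beta$. Then $e^r=O(V^{1/8})$ and $\beta(\tau)$ is bounded, so $e^{i\beta(\tau)u^4}f$ stays in a bounded subset of Schwartz space.

The residual has two parts. The term $(Y^4-A_u^4u^4)/\sqrt V$ contributes $O(e^{3r}V^{-1/2})$, and the remainder in Eq.~(\ref{Hpm}) contributes $O(e^{6r}V^{-1})$. The weight in Eq.~(\ref{young}) costs a factor $1+O(V^{-1/4}e^r)$. The total error is therefore $O(V^{-1/8}\ln V)$. We obtain $e^{i\beta u^4}$ up to a rotation, and further rotations give every $y_\theta$.
\end{proof}

These gates preserve Schwartz space, so any fixed finite product of them is realized in a time $O(\ln V)$. The jumps of $X$ may be smoothed over times $t=o(1/V)$, which changes the propagator by $o(1)$.

It remains to find a product that takes $g_0$ close to $g_1$. Summing over three directions cancels all terms that change $\hat n$:
\[
y_0^4+y_{\pi/3}^4+y_{2\pi/3}^4=\tfrac92\hat n(\hat n-1)+9\hat n+\tfrac94 ,
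\]
where the subscripts are angles. This operator is essentially self-adjoint on Schwartz space. By the Trotter formula~\cite{chernoff}, $Z=e^{i\hat n(\hat n-1)}$ is therefore a strong limit of products of gates.

We now use the kicked Kerr scheme of Leo\'nski and Tana\'s~\cite{kerr}. Let $D_m=\exp[\frac\pi{2m}(a^\dagger-a)]$ and
\[
\psi_j=\cos\frac{\pi j}{2m}\,g_0+\sin\frac{\pi j}{2m}\Big(g_1+\frac zm\,g_2\Big),\qquad
z=\frac{\pi}{\sqrt2}\,\frac{e^{2i}}{1-e^{2i}} .
\]
The operator $Z$ fixes $g_0$ and $g_1$ and multiplies $g_2$ by $e^{2i}$. Expanding $D_m$ to first order gives $ZD_m\psi_j=\psi_{j+1}+O(m^{-2})$, and hence
\[
(ZD_m)^mg_0=g_1+O(1/m).
\]
So some finite product $\mathcal G$ of gates, depending only on $\eta$, satisfies $\|\mathcal Gg_0-g_1\|<\sqrt\eta/2$. By Eq.~(\ref{PJ}) and Lemma~\ref{gates}, the corresponding pulse has $\delta\le\eta/4+o(1)$. Its duration is $O(\ln V/\sqrt V)$, which proves the upper bound.

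\subsection{Lower bound}

Let $X(t)$ be any pulse with $T\le\ln V/(25\sqrt V)$, so that $e^\tau\le V^{2/25}$. Start from $g_0$ in one well. By Eq.~(\ref{PJ}), this is an $s$-band state up to $o(1)$.

As in the standard wave-packet approximation~\cite{hagedorn}, expand the potential to second order about the classical trajectory $y_c(\tau)$ that starts at rest at the bottom of the well. The resulting quadratic Hamiltonian takes $g_0$ to a Gaussian $\Gamma(\tau)$. In the present units the curvature lies in $[-1,1]$ for every $X$. The linearized flow thus has norm at most $e^\tau$, and $\Gamma$ has width $O(e^\tau)$ in $y$. The remainder of the expansion is at most $CV^{-1/4}|y-y_c|^3$. The exact state therefore differs from $\Gamma$ by
\[
O(V^{-1/4}e^{3\tau})=O(V^{-1/100}).
\]

The width of $\Gamma$ in $x$ tends to zero. By Eq.~(\ref{PJ}), its $p$-band population equals, up to $o(1)$, its squared overlap with the orbital $g_1$ of the nearest well. That orbital is odd about the centre of the well. The mean parity of a state about a point is a positive multiple of its Wigner function there, and the Wigner function of a Gaussian is positive. The odd part of $\Gamma$ therefore has weight at most $\frac12$.

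Hence $\delta\ge\frac12-o(1)$, uniformly over all such pulses. This proves the lower bound.

\subsection{The effect of interactions}\label{int}

Let $\Psi(t)$ be the exact $N_0$-body state, with all atoms initially in the $s$ band. Here $p_i=-i\partial/\partial x_i$, and constants may depend on $N_0$ and $g$. Write $\delta_{ij}=\delta(x_i-x_j)$. The one-dimensional Sobolev inequality gives, for any $\Phi$ of finite kinetic energy,
\begin{equation}\label{sob}
\langle\Phi,\delta_{ij}\Phi\rangle\le\|\Phi\|\,\|p_i\Phi\| .
\end{equation}

Let $\mathcal E(t)$ be the kinetic plus interaction energy. Initially $\mathcal E=O(\sqrt V)$, by (iii) and Eq.~(\ref{sob}). Only the lattice force changes $\mathcal E$, and this force is at most $V$. Hence $|\dot{\mathcal E}|\le2V\sqrt{N_0\mathcal E}$, and
\begin{equation}\label{kin}
\|p_i\Psi(t)\|\le\sqrt{\mathcal E(0)}+\sqrt{N_0}\,Vt=O(\sqrt V\ln V).
\end{equation}

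Let $f(t)$ be the approximate single-well solution built from Lemma~\ref{gates}, starting at $g_0$. Put
\[
\Psi_0(t)=\big(J_{f(t)}J_{g_0}^\dagger\big)^{\otimes N_0}\Psi(0).
\]
Then $\Psi_0(0)=\Psi(0)+o(1)$. Also, $\Psi_0$ solves the noninteracting equation with a residual whose time integral is $o(1)$. Equations~(\ref{young}) and (\ref{ftau}) give $\|\Psi_0\|=O(1)$ and $\|p_i\Psi_0\|=O(V^{1/4}e^r)=O(V^{3/8})$.

By the Cauchy--Schwarz inequality and Eq.~(\ref{sob}), the interaction changes $\langle\Psi_0,\Psi\rangle$ by at most
\begin{equation}\label{overlap}
g\sum_{i<j}\int_0^T\langle\Psi_0,\delta_{ij}\Psi_0\rangle^{1/2}\langle\Psi,\delta_{ij}\Psi\rangle^{1/2}\,dt
\le C\,\frac{\ln V}{\sqrt V}\,V^{3/16}\,V^{1/4}\sqrt{\ln V}.
\end{equation}
This is $O(V^{-1/16}\ln^{3/2}V)$ and tends to zero. Since $\|\Psi_0(T)\|\to1$, we conclude that $\Psi(T)-\Psi_0(T)\to0$. The mean $p$-band fraction of $\Psi_0(T)$ is at least $1-\eta/4-o(1)$. This completes the proof of Theorem~\ref{fast}. \hfill$\square$

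The same argument applies at fixed depth for $g\le1$, with $\Psi_0$ the exact noninteracting solution. The inequality in Eq.~(\ref{kin}) then bounds both momenta by $C(1+t)$, and the left side of Eq.~(\ref{overlap}) is $O(gT^2)$. The pulses of Theorem~\ref{main} therefore leave a fraction of at most $C(T^{-k}+gT^2)$ outside the $p$ band.

\section{Loading in two and three dimensions}

Consider noninteracting atoms in a square or cubic lattice whose potential is a sum of one-dimensional terms. If the lattice is moved only along $x$, the propagator is $\mathcal U$ times the static evolution in the other directions, which conserves their band indices. The error for loading the $p_x$ band is then exactly the one-dimensional $\delta$. Theorems~\ref{main} and \ref{nogo} and the single-particle part of Theorem~\ref{fast} hold unchanged for such pulses.

\section{Conclusions}

We have shown that moving a monochromatic lattice is enough to load the whole $s$ band into the $p$ band with arbitrarily small error. At any nonresonant depth the error can be made to fall as any power of the duration, with no truncation in bands and no tight-binding or rotating-wave approximation. The efficiency of about 96\% found in Ref.~\cite{LM} is thus not a limit of accelerated lattices, although exactly 100\% cannot be reached in finite time. In a deep lattice the optimal time is of order $\ln V/\sqrt V$. On that time scale a fixed contact repulsion has no effect, so the self-trapping that lowered the efficiency in Ref.~\cite{LM} does not occur.

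The results are asymptotic, and we have not evaluated the constants $C$ and $C_\eta$. We therefore do not claim that these pulses outperform a numerically optimized pulse at a given depth and duration. The model has no external trap. The many-body statements are for one dimension and fixed atom number, and the tolerance to calibration errors is proved only for the slow pulses. It remains open whether the error at fixed depth can fall exponentially with $T$.

\end{document}
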